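\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\Gamma}
\newcommand{\KT}{\mathbb{T}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\hP}{\hat P}
\newcommand{\hL}{\hat L}
\newcommand{\hM}{\hat M}
\newcommand{\hN}{\hat N}
\DeclareMathOperator{\tr}{tr}

\title[Rate and range of the local limit of uniform spanning trees]{The optimal rate and range of the local limit\\ of uniform spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every finite, simple, connected $d$-regular graph, the ball of radius $r$ around a random vertex of the uniform spanning tree is within total variation distance $O(r^2/d)$ of the corresponding ball in the Poisson$(1)$ Galton--Watson tree conditioned to survive. This is optimal for all $r$ and $d$, so the local limit theorem of Nachmias and Peres holds precisely up to radius $o(\sqrt d)$. We also give a quenched version and two sharp extensions to irregular graphs.
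\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite connected graph. Its {\bf uniform spanning tree} (UST), denoted by $\T$, is chosen uniformly among the subtrees of $G$ that contain every vertex. Nachmias and Peres \cite{NP} proved that on simple regular graphs whose degree tends to infinity, the local limit of $\T$ in the sense of \cite{BS} is the Poisson$(1)$ Galton--Watson tree conditioned to survive, which we denote by $(\KT,o)$. That is, for each fixed $r$, the ball $B_\T(X,r)$ of radius $r$ in $\T$ around an independent uniform vertex $X$ converges in law to $B_\KT(o,r)$. Here we determine how fast this convergence is and how large $r$ may be.

\begin{thm}\label{thm:main}
There are absolute constants $C,c>0$ such that the following holds for all integers $d,r\geq 1$. Every finite, simple, connected $d$-regular graph satisfies
$$ \dtv\big(B_\T(X,r),\,B_\KT(o,r)\big)\leq \frac{Cr^2}{d}\, ,$$
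where balls are viewed up to rooted isomorphism. For some such graph the left hand side is at least $c\min\{1,r^2/d\}$.
\end{thm}

No expansion or mixing is assumed, and the bound does not depend on the number of vertices. For $r\geq2$ and large $d$, the graphs giving the lower bound can be taken arbitrarily large. In terms of graph sequences the theorem reads as follows.

\begin{cor}\label{cor:range}
Let $\{G_n\}$ be finite, simple, connected $d_n$-regular graphs with USTs $\T_n$, and let $r_n\geq1$. If $r_n=o(\sqrt{d_n})$, then $B_{\T_n}(X,r_n)$ and $B_\KT(o,r_n)$ can be coupled to be isomorphic with probability $1-o(1)$. If $r_n/\sqrt{d_n}\not\to0$, this fails for some choice of $\{G_n\}$.
\end{cor}

Thus every limit theorem for large balls of $\KT$ transfers to the UST of an arbitrary regular graph at all scales below $\sqrt d$. For example, if $r_n\to\infty$ and $r_n=o(\sqrt{d_n})$, then the number of vertices at $\T_n$-distance $r_n$ from $X$, divided by $r_n$, converges in law to the density $4xe^{-2x}$ on $(0,\infty)$, since this is so for $\KT$ \cite{LPP}.

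The local limit was found by Grimmett \cite{Gri} for complete graphs and by Hladk\'y, Nachmias and Tran \cite{HNT} for dense graphs. For conditioned Galton--Watson trees, which include the UST of $K_n$, total variation approximations up to distance $o(\sqrt n)$ are known \cite{Ker,Stu}. The theorem of \cite{NP} was extended to weighted almost balanced networks by K\'usz \cite{Kusz} and to a class of determinantal processes by Nachmias and Peled \cite{NPeled}, in both cases for fixed $r$.

The work closest to ours is that of M\'esz\'aros and Peled \cite{MP}. On graphs of minimum degree $\delta$ they couple the whole UST with the random $1$-out subgraph defined below, so that the two balls of radius $r$ around $X$ differ with probability at most
\begin{equation}\label{eq:MP}
10\,\E\big[(\deg(X)/\delta)^2\big]\,\big(C\delta^{-1/2}\log\delta\big)^{2^{-r}}\, .
\end{equation}
This gives a new proof of the theorem of \cite{NP}. The bound \eqref{eq:MP} is informative only for $r=O(\log\log\delta)$.

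We now recall the limiting tree (Section \ref{sec:tree}), state the extensions of Theorem \ref{thm:main} (Section \ref{sec:ext}) and fix notation (Section \ref{sec:notation}).

\subsection{Balls and the limiting tree}\label{sec:tree}
For a multigraph $H$, the {\bf ball} $B_H(x,r)$ is the subgraph induced on the vertices within distance $r$ of $x$, rooted at $x$. We write $\cong$ for rooted isomorphism.

We use the standard spine description of $\KT$, see \cite{LPP}. Start with an infinite path whose first vertex is $o$. Give every vertex of the path, and recursively every new vertex, an independent Poisson$(1)$ number of additional children.

If $T$ is a finite rooted tree of height $r\geq 1$, we write $T_r$ for its last level, $T^\circ=V(T)\setminus T_r$, and $\stab_T$ for its group of rooted automorphisms. Then $\Prob(B_\KT(o,r)\cong T)=|T_r|e^{-|T^\circ|}/|\stab_T|$, see \cite[Section 1.2]{NP}.

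\subsection{Extensions}\label{sec:ext}
A quenched version holds in the same range of radii.

\begin{thm}\label{thm:quenched}
Let $G$ be a simple connected $d$-regular graph on $n$ vertices, let $r\geq1$, and let $\mathcal A$ be any set of isomorphism classes of rooted trees. If $Y$ is the number of vertices $v$ with $B_\T(v,r)\in\mathcal A$, then
$$\E\Big[\Big(\frac Yn-\Prob\big(B_\KT(o,r)\in\mathcal A\big)\Big)^2\Big]\leq \frac{Cr^2}d\, .$$
\end{thm}

On irregular graphs $\KT$ has to be replaced by an object depending on $G$. Let each vertex $v$ independently choose a uniform neighbor $\phi(v)$, and call $(v,\phi(v))$ the {\bf arrow} of $v$. The {\bf $1$-out graph} $\Phi$ is the multigraph with one edge $\{v,\phi(v)\}$ for each $v$; a double edge counts as a cycle. This model was used to count spanning trees in \cite{Alon,Kos} and was related to their local limits in \cite{Kusz,MP,NPeled}. In the next theorem balls are compared as rooted \emph{labelled} subgraphs of $G$.

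\begin{thm}\label{thm:oneout}
Let $G$ be a finite, simple, connected graph with all degrees in $[\delta,\Delta]$, where $\delta\geq1$. For every $r\geq1$,
$$\dtv\big(B_\T(X,r),\,B_\Phi(X,r)\big)\leq \frac{Cr^2\Delta}{\delta^2}\, .$$
For all integers $\Delta>\delta\geq 1$ and $r\geq2$ there is such a graph for which the left hand side is at least $c\min\{1,r^2\Delta/\delta^2\}$.
\end{thm}

This is the optimal form of the total variation bound implied by \eqref{eq:MP}. Unlike in \cite{MP}, the coupling it provides may depend on the root.

Finally, for a fixed tree no assumption on the degrees is needed. Write $d_v=\deg(v)$ and $\lambda(v)=\sum_{u\sim v}1/d_u$. For a graph homomorphism $x:T\to G$ put
\begin{equation}\label{eq:beta}
\beta(x)=\exp\Big(-\sum_{i\in T^\circ}\lambda(x_i)\Big)\,\frac{\sum_{i\in T_r}d_{x_i}}{\prod_{i\in V(T)}d_{x_i}}\, .
\end{equation}

\begin{thm}\label{thm:general}
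For every finite rooted tree $T$ of height $r\geq1$ there is $C_T<\infty$ such that every simple connected graph $G$ on $n\geq2$ vertices satisfies
$$\Big|\Prob\big(B_\T(X,r)\cong T\big)-\frac1{n|\stab_T|}\sum_{x:T\to G}\beta(x)\Big|\leq \frac{C_T}n\sum_{v\in V(G)}\frac1{d_v}\, .$$
\end{thm}

The main term is the finite analogue of the graphon formula of \cite{HNT}, and it equals $\Prob(B_\KT(o,r)\cong T)$ when $G$ is regular. The error tends to $0$ whenever $\deg(X)\to\infty$ in probability, which includes the almost regular graphs of \cite{NP}. Its order is attained by complete graphs, see \eqref{eq:leaf}.

\subsection{Notation}\label{sec:notation}
\begin{itemize}
\item $G=(V,E)$ is a simple connected graph on $n\geq2$ vertices, $p(u,v)=\mathbf 1_{\{u\sim v\}}/d_u$, and $\eta=\frac1n\sum_v1/d_v$.
\item For a function $f$ on vertices, $f(A)=\sum_{v\in A}f(v)$. In particular $d(A)=\sum_{v\in A}d_v$ and $p(u,A)=\sum_{v\in A}p(u,v)$.
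\item $\tau(H)$ is the number of spanning trees of $H$. For a vertex set $S$, we obtain $H-S$ by deleting $S$, and $H/S$ by identifying $S$ to one vertex and erasing loops.
\item $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and inequalities between symmetric matrices are inequalities of quadratic forms.
\item $C,c$ are positive constants that may change from line to line. They are absolute, except in Section \ref{sec:general} where they may depend on $T$.
\end{itemize}

\section{Preliminaries}

\subsection{Laplacians}\label{sec:lap}
We identify symmetric matrices with quadratic forms. The Laplacian of $G$ is $L(f)=\sum_{uv\in E}(f(u)-f(v))^2$. By the matrix-tree theorem, its restriction to $\{f:f(z)=0\}$ has determinant $\tau(G)$ for any vertex $z$, and the same holds for multigraphs.

A nonnegative form that vanishes on constants is a form on the quotient of $\mathbb R^V$ by the constants. Hence the \emph{ratio} of the determinants of two such forms is the same on every hyperplane complementary to the constants.

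Let $D=\mathrm{diag}(d_v)$, and for a form $Q$ write $\hat Q=D^{-1/2}QD^{-1/2}$. Then $\hL=1-\hP$, where $\hP(u,v)=\mathbf 1_{\{u\sim v\}}/\sqrt{d_ud_v}$ has zero diagonal and spectrum in $[-1,1]$. The kernel of $\hL$ is spanned by $\psi=(\sqrt{d_v})_v$. Let $\hL^+$ be the pseudoinverse of $\hL$. Since $\frac1{1-t}=1+t+\frac{t^2}{1-t}$,
\begin{equation}\label{eq:green}
\hL^+=1+\hP+R\quad\text{on }\psi^\perp,\qquad\text{where }R=\hP^2\hL^+\geq0\, .
\end{equation}
Orient the edges arbitrarily, and for $e=uv$ let $b_e=D^{-1/2}(\mathbf 1_u-\mathbf 1_v)\in\psi^\perp$. Then $\hL=\sum_eb_eb_e^{\mathsf T}$.

\subsection{Uniform spanning trees}
The following facts can be found in \cite[Chapters 2 and 4]{LP}. Conditioning the UST to contain or to avoid an edge amounts to contracting or deleting that edge. The transfer current theorem states that for a set of edges $F$,
\begin{equation}\label{eq:transfer}
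\Prob(F\subset\T)=\det\big(\langle b_e,\hL^+b_f\rangle\big)_{e,f\in F}\, .
\end{equation}
For a single edge this probability is the effective resistance between its endpoints. Hence, if $e=uv$ is an edge of a connected multigraph in which $u$ and $v$ are joined by at most $k$ edges, then
\begin{equation}\label{eq:NW}
\Prob(e\in\T)\geq\frac1{\deg(u)+k}+\frac1{\deg(v)+k}\, .
\end{equation}
To see this, split each edge between $u$ and $v$ into two edges of conductance $2$, and apply the Nash-Williams inequality to the cutsets around $u$ and around $v$.

\subsection{Poisson approximation}
We write $\mathrm{KL}$ for relative entropy. We use its chain rule, its convexity, Pinsker's inequality $2\dtv^2\leq\mathrm{KL}$, and the bound $\mathrm{KL}\leq\chi^2$. The next lemma is proved by the Charlier--Parseval method of Zacharovas and Hwang \cite{ZH}.

\begin{lemma}\label{lem:poisson}
Let $\xi$ be a finite sum of independent Bernoulli$(q_u)$ variables, with $\bar q=\sum q_u\leq2$ and $s=\sum q_u^2\leq1/4$. Then
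$$\mathrm{KL}\big(\xi\,\|\,\mathrm{Poisson}(1)\big)\leq C\big((\bar q-1)^2+s^2\big)\, .$$
\end{lemma}
\begin{proof}
Let $f(z)=e^{-z}\E(1+z)^\xi=\sum_jc_jz^j$, so that $c_0=1$ and $c_1=\bar q-1$. For $\theta>0$, integration over the complex plane gives
$$\sum_j j!\,c_j^2\,\theta^{-j}=\frac\theta\pi\int|f(z)|^2e^{-\theta|z|^2}\,dz\, .$$
For $\theta=1$, the substitution $y=1+z$ turns the right hand side into
$$\frac e\pi\int|\E y^\xi|^2e^{-|y|^2}\,dy=e\sum_kk!\,\Prob(\xi=k)^2=1+\chi^2\, ,$$
where $\chi^2$ is the chi-square divergence of $\xi$ from Poisson$(1)$.

Now take $\theta=\min\{1,2s+2c_1^2\}$, which is positive and at least $\max\{2s,c_1^2\}$. As $|1+qz|^2\leq\exp(2q\,\mathrm{Re}\,z+q^2|z|^2)$, we have $|f(z)|^2\leq\exp(2c_1\mathrm{Re}\,z+s|z|^2)$. Therefore
$$\sum_j j!\,c_j^2\,\theta^{-j}\leq\frac\theta{\theta-s}\exp\Big(\frac{c_1^2}{\theta-s}\Big)\leq2e^2\, ,$$
and $\chi^2=c_1^2+\sum_{j\geq2}j!\,c_j^2\leq c_1^2+2e^2\theta^2\leq C(c_1^2+s^2)$.
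\end{proof}

\section{Deletion and contraction}\label{sec:delcon}

The probability of a given ball is obtained by deleting its interior from $G$, contracting its last level, and counting spanning trees. In this section we bound the effect of each operation from below. The error for deletion is \emph{additive} over the deleted vertices, and this is what allows us to reach balls of volume comparable to the degree.

The global geometry of $G$ enters only through the matrix $R$ of \eqref{eq:green}. Define the nonnegative quantities
$$\kappa(e)=\langle b_e,Rb_e\rangle\, ,\qquad \rho(v)=\hP^2(v,v)=\sum_{u\sim v}\frac1{d_ud_v}\, ,$$
$$g(v)=\sum_{e\ni v}\kappa(e)+\rho(v)+\sum_up(u,v)\rho(u)\, .$$
We have $\sum_e\kappa(e)=\tr(R\hL)=\rho(V)-1$. Also $\rho(V)\leq n\eta$, since $2/(d_ud_v)\leq d_u^{-2}+d_v^{-2}$. Thus
\begin{equation}\label{eq:foster}
\sum_e\kappa(e)\leq n\eta\qquad\text{and}\qquad g(V)\leq4n\eta\, .
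\end{equation}
This plays the role that Foster's theorem plays in \cite{NP}. The trace of a square is used for a similar purpose in \cite{NPeled}.

\begin{lemma}\label{lem:delete}
Let $I\subset V$, and suppose that $w_u:=p(u,I)\leq1/8$ for all $u\in V$. Then, for an absolute constant $C_0$,
$$\frac{\tau(G-I)}{\tau(G)}\geq\big(1-C_0\,g(I)\big)\,\frac{\prod_{u\notin I}(1-w_u)}{\prod_{v\in I}d_v}\, .$$
\end{lemma}
\begin{proof}
By taking $C_0$ large, we may assume that $g(I)$ is less than a small absolute constant. For $v\in I$ let $O_v$ be the set of its neighbors outside $I$, so $|O_v|=d_v(1-w_v)$, and let $\bar f(v)$ be the average of $f$ over $O_v$. Write $E(I)$ for the set of edges inside $I$. Then $L=Q+M$, where
\begin{align*}
Q(f)&=\sum_{uv\in E(G-I)}(f(u)-f(v))^2+\sum_{v\in I}|O_v|\,(f(v)-\bar f(v))^2\, ,\\
M(f)&=\sum_{v\in I}\sum_{u\in O_v}(f(u)-\bar f(v))^2+\sum_{uv\in E(I)}(f(u)-f(v))^2\, .
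\end{align*}
Both forms are nonnegative and vanish on constants.

Fix $z\notin I$. On $\{f(z)=0\}$, replacing the coordinates $f(v)$, $v\in I$, by $f(v)-\bar f(v)$ is a change of variables of determinant $1$. So $Q$ has determinant $\tau(G-I)\prod_{v\in I}|O_v|$ on this hyperplane. By Section \ref{sec:lap},
\begin{equation}\label{eq:ratio}
\frac{\tau(G-I)}{\tau(G)}\prod_{v\in I}d_v(1-w_v)=\det\big(1-\hM^{1/2}\hL^+\hM^{1/2}\big)=\det(J-J')\, ,
\end{equation}
where $J=1-\hM^{1/2}(1+\hP)\hM^{1/2}$ and $J'=\hM^{1/2}R\hM^{1/2}$. Here we used \eqref{eq:green} and $\hM\psi=0$.

We first remove $J'$. Let $W=\mathrm{diag}(w_u)$. The definition of $M$ gives $M(f)\leq2\sum_ud_uw_uf(u)^2$, so $\hM\leq2W\leq1/4$ and $J\geq1/2$. Also $0\leq J'\leq J$, because $R\geq 0$ and $M\leq L$. Thus the eigenvalues of $J^{-1}J'$ lie in $[0,1]$, and their sum is at most $2\tr J'$. Moreover $\hM\leq\sum_{e\cap I\neq\emptyset}b_eb_e^{\mathsf T}$, whence $\tr J'=\tr(R\hM)\leq g(I)$. We conclude that
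\begin{equation}\label{eq:removeR}
\det(J-J')\geq(1-2g(I))\det J\, .
\end{equation}

It remains to bound $\det J$. Expanding the squares gives $\hM=W-\hN_1-\hN_2$, where
$$N_1(f)=\sum_{v\in I}\frac{f(O_v)^2}{|O_v|}\, ,\qquad N_2(f)=2\sum_{uv\in E(I)}f(u)f(v)\, .$$
Hence $\det J=\det(1-(1+\hP)\hM)=\det(1-W)\det(1-Z)$, with
$$Z=\big(\hP W-(1+\hP)(\hN_1+\hN_2)\big)(1-W)^{-1}\, .$$
The matrix $\hN_1$ is nonnegative definite, and $\hN_2$ is the restriction of $\hP$ to $I\times I$. Therefore
\begin{gather*}
\|\hN_1\|_2\leq\tr\hN_1=\sum_{v\in I}\sum_{u\in O_v}\frac1{|O_v|d_u}\leq\tfrac87\rho(I)\, ,\qquad\|\hN_2\|_2^2\leq\rho(I)\, ,\\
\|\hP W\|_2^2=\sum_uw_u^2\rho(u)\leq\sum_up(u,I)\rho(u)\leq g(I)\, .
\end{gather*}
It follows that $\|Z\|_2^2\leq Cg(I)\leq1/4$.

Next, $\hP W(1-W)^{-1}$ and $\hN_2(1-W)^{-1}$ have zero diagonal, so they do not contribute to $\tr Z$. The remaining terms give
$$|\tr Z|\leq\tfrac{16}7\tr\hN_1+\tfrac87\sum_{u,v\in I}\hP(u,v)^2\leq Cg(I)\, .$$
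The complex eigenvalues $z_j$ of $Z$ satisfy $\sum|z_j|^2\leq\|Z\|_2^2$ by Schur's inequality, and $\log|1-z|\geq-\mathrm{Re}\,z-|z|^2$ for $|z|\leq1/2$. Since $\det J>0$, we get
$$\det J\geq e^{-Cg(I)}\prod_{u\in V}(1-w_u)\, .$$
Combining this with \eqref{eq:ratio} and \eqref{eq:removeR} proves the lemma.
\end{proof}

For contraction the global geometry plays no role.

\begin{lemma}\label{lem:contract}
Let $H$ be a connected loopless multigraph on at least two vertices, with degrees $d'_v$. If $S$ is a nonempty vertex set spanning $e(S)$ edges, then
$$\frac{\tau(H/S)}{\tau(H)}\geq\frac{d'(S)}{\prod_{s\in S}d'_s}\exp\Big(-\frac{2e(S)}{d'(S)}\Big)\, .$$
\end{lemma}
\begin{proof}
For $f\in\mathbb R^S$, let $Q(f)$ be the minimum of the Laplacian form of $H$ over all extensions of $f$, and let $Q_0(f)=\min_{t\in\mathbb R}\sum_sd'_s(f(s)-t)^2$. Fix $z\in S$ and restrict both forms to $\{f(z)=0\}$. Since $Q$ is a Schur complement of the Laplacian, its determinant is $\tau(H)/\tau(H/S)$. The matrix of $Q_0$ has entries $d'_s\mathbf 1_{\{s=t\}}-d'_sd'_t/d'(S)$, so its determinant is $\prod_{s\in S}d'_s/d'(S)$.

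We compute the ratio of these determinants on the hyperplane $\sum_sd'_sf(s)=0$, where $Q_0(f)=\sum_sd'_sf(s)^2$. In the coordinates $\sqrt{d'_s}f(s)$ this hyperplane is $y^\perp$ for the unit vector $y=(\sqrt{d'_s/d'(S)})_s$, and $Q_0$ is the identity on it. Extending $f$ by zero shows that $Q\leq1-B$, where $B(s,t)$ is the number of edges between $s$ and $t$ divided by $\sqrt{d'_sd'_t}$. The restriction of the form $B$ to $y^\perp$ has trace $\tr B-\langle y,By\rangle=-2e(S)/d'(S)$. Using $1-t\leq e^{-t}$, the ratio is at most $\exp(2e(S)/d'(S))$.
\end{proof}

\section{Comparison with the \texorpdfstring{$1$}{1}-out graph}\label{sec:oneout}

To obtain the quenched theorem at the same time, we work with $m\in\{1,2\}$ roots. An {\bf $r$-forest} is a subgraph $F$ of $G$ made of $m$ vertex-disjoint rooted trees $F_1,\dots,F_m$, each of height exactly $r$. We write $S_j$ for the last level of $F_j$, and put $S=\bigcup_jS_j$, $A=V(F)$, $I=A\setminus S$ and $w_u=p(u,I)$.

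Let $\nu(F)$ be the probability that the edges of $\T$ touching $I$ are exactly those of $F$. Equivalently, each $F_j$ is the ball of radius $r$ in $\T$ around its root. Then
\begin{equation}\label{eq:nu}
\nu(F)=\frac{\tau\big((G-I)/S_1/\cdots/S_m\big)}{\tau(G)}\, .
\end{equation}

Let $\mu(F)$ be the probability that the edges of $\Phi$ touching $I$, counted with multiplicity, are exactly those of $F$. Any subtree of $\Phi$ has exactly one vertex whose arrow is not among its edges. We call this vertex its {\bf sink}, and all edges of the subtree point towards it. On the event defining $\mu(F)$, the sink of $F_j$ lies in $S_j$. Once the sinks are chosen, the arrows of the other vertices of $A$ are prescribed, while the sinks and the vertices outside $A$ must point outside $I$. Hence
\begin{equation}\label{eq:mu}
\mu(F)=\frac{\prod_{j=1}^m\sum_{s\in S_j}d_s(1-w_s)}{\prod_{v\in A}d_v}\prod_{u\notin A}(1-w_u)\, .
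\end{equation}

\begin{prop}\label{prop:compare}
If $F$ is an $r$-forest with $\max_uw_u\leq1/8$, then
$$\nu(F)\geq\Big(1-C_0\,g(I)-\frac{2|S|}{\min_{s\in S}d_s}\Big)\mu(F)\, .$$
\end{prop}
\begin{proof}
We may assume that $C_0g(I)<1$, so $H=G-I$ is connected by Lemma \ref{lem:delete}. Its degrees are $d'_u=d_u(1-w_u)$. Apply Lemma \ref{lem:delete}, then Lemma \ref{lem:contract} to $H$ and $S_1$, and, if $m=2$, also to $H/S_1$ and $S_2$. By \eqref{eq:nu} and \eqref{eq:mu}, the product of these inequalities is
$$\nu(F)\geq(1-C_0g(I))\,\mu(F)\exp\Big(-\sum_j\frac{2e(S_j)}{d'(S_j)}\Big)\, .$$
To finish, note that $2e(S_j)\leq|S_j|^2$ and $d'(S_j)\geq\frac78|S_j|\min_{s\in S}d_s$.
\end{proof}

Since this is a lower bound on $\nu$, its error term only has to be averaged with respect to $\Phi$, where the arrows are independent. In particular we need no a priori tightness estimate for the UST.

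\begin{lemma}\label{lem:volume}
Suppose that all degrees lie in $[\delta,\Delta]$. For every $x\in V$ and $r\geq1$,
$$\E|B_\Phi(x,r)|\leq\frac{3r^2\Delta}\delta\qquad\text{and}\qquad\Prob\big(B_\Phi(x,r)\text{ is not a tree}\big)\leq\frac{4r^2\Delta}{\delta^2}\, .$$
\end{lemma}
\begin{proof}
Each vertex has one arrow, so the edges of a simple path in $\Phi$ all point towards one of its vertices. Thus
\begin{equation}\label{eq:twopoint}
\Prob\big(v\in B_\Phi(x,r)\big)\leq\sum_{i+j\leq r}\sum_zp^i(x,z)p^j(v,z)\, .
\end{equation}
By reversibility, $\sum_vp^j(v,z)=\sum_vp^j(z,v)d_z/d_v\leq\Delta/\delta$. There are at most $3r^2$ pairs $(i,j)$, which gives the first bound.

The vertices $y_i=\phi^i(x)$, $0\leq i\leq r$, are distinct with probability at least $1-r^2/\delta$. Suppose that they are, and let $\Phi'$ be $\Phi$ without the arrow of $y_r$. The component of $x$ in $\Phi'$ has fewer edges than vertices, so it is a tree, and $y_r$ is at distance $r$ from $x$ in it. Hence $B_\Phi(x,r)$ equals the tree $B_{\Phi'}(x,r)$ unless $\phi(y_r)\in B_{\Phi'}(x,r)$. Given $y_0,\dots,y_r$ and all the other arrows, $\phi(y_r)$ is a uniform neighbor of $y_r$. So the last event has probability at most $\E|B_\Phi(x,r)|/\delta$.
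\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:oneout}, upper bound.} Let $X_1,\dots,X_m$ be independent uniform vertices. We prove that, for labelled balls,
\begin{equation}\label{eq:mroots}
\dtv\Big(\big(B_\T(X_j,r)\big)_{j\leq m},\,\big(B_\Phi(X_j,r)\big)_{j\leq m}\Big)\leq\frac{Cr^2\Delta}{\delta^2}\, .
\end{equation}
Let $A$ be the union of the vertex sets of the balls $B_\Phi(X_j,r)$. Let $\mathcal G$ be the event that these balls form an $r$-forest and $|A|\leq\delta/8$.

If a ball of $\Phi$ is a tree, then the arrow of its sink leaves the ball, so its height is exactly $r$. Two balls meet only if $X_2\in B_\Phi(X_1,2r)$. As $n>\delta$, Lemma \ref{lem:volume} and Markov's inequality give
\begin{equation}\label{eq:good}
\Prob(\mathcal G^c)\leq Cr^2\Delta/\delta^2\, .
\end{equation}
Since graph distance is symmetric, $\Prob(v\in A)\leq m\,\E|B_\Phi(v,r)|/n$ for every $v$. By \eqref{eq:foster} and $\eta\leq1/\delta$, we get $\E g(A)\leq Cr^2\Delta/\delta^2$.

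Given the roots, the balls of $\Phi$ equal a given $r$-forest $F$ with probability $\mu'(F)\leq\mu(F)$. If $|V(F)|\leq\delta/8$, then Proposition \ref{prop:compare} yields
$$\big(\mu'(F)-\nu(F)\big)_+\leq\big(C_0g(V(F))+2|V(F)|/\delta\big)\mu'(F)\, .$$
The total variation distance is the sum of the positive parts of the differences of probabilities. It is therefore at most $\Prob(\mathcal G^c)+\E[C_0g(A)+2|A|/\delta]$, and \eqref{eq:mroots} follows. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:oneout}, lower bound.} Start from the complete bipartite graph $K_{\delta,\Delta-1}$, and call the $\delta$ vertices of its first side hubs. Mark $b=\min\{\delta,\lfloor\Delta/\delta\rfloor\}$ of the hubs, and join each marked hub by a bridge to its own copy of $K_{\delta+1}$. All degrees are in $[\delta,\Delta]$.

Every bridge belongs to $\T$. So it suffices to bound from below the probability that $\Phi$ contains no bridge and some marked hub is within $\Phi$-distance $r-1$ of $X$. With probability at least $\frac18(1-\frac1{\delta+1})^{2\delta}\geq c$, the vertex $X$ is on the second side and $\Phi$ contains no bridge. Condition on this. The arrows in $K_{\delta,\Delta-1}$ are then those of its own $1$-out graph, and by symmetry we may choose the marked set uniformly at random. If $\delta<64$, then $\phi(X)$ is marked with probability at least $1/64$, and we are done.

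Otherwise, choose positive integers $q\leq(r+2)/4$ and $b'\leq b$ so that $y=b'q^2/\delta$ is as large as possible subject to $y\leq1/64$. Increasing $q$ or $b'$ by one multiplies $y$ by at most $4$, so $y\geq c\min\{1,r^2\Delta/\delta^2\}$. We may couple the marked set so that it contains $b'$ independent uniform hubs $h_1,\dots,h_{b'}$. Put
$$O_0=\{\phi^j(X):0\leq j\leq2q-1\}\, ,\qquad O_i=\{\phi^j(h_i):0\leq j\leq2q-2\}\, ,$$
and let $E_i$ be the event that $O_i$ meets $O_0$. On $E_i$, the distance from $X$ to $h_i$ is at most $4q-3\leq r-1$.

Reveal the orbits one vertex at a time. Until an orbit reaches a vertex that was already seen, its next vertex is uniform on a side, and both sides have at least $\delta$ vertices. Before each of the $q$ steps at which $O_1$ visits a hub, all vertices seen so far in $O_0$ and $O_1$ are distinct with probability at least $1-8q^2/\delta\geq1/2$. In that case the step lands in $O_0$ with probability $q/\delta$. Hence $\Prob(E_1)\geq q^2/(2\delta)$. A union bound gives $\Prob(E_1\cap E_2)\leq(4q^2/\delta)(8q^2/\delta)$. By Bonferroni's inequality, $\Prob(\bigcup_iE_i)\geq y/2-16y^2\geq y/4$. \qed

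\section{Proof of the main theorem}\label{sec:main}

In this section $G$ is $d$-regular, and we compare the balls of $\Phi$ with those of $\KT$. A ball of $\KT$ has about $r^2$ vertices, so a branching random walk on $G$ indexed by it may intersect itself once $r$ is of order $d^{1/4}$. To go beyond this scale we use a cancellation. When $\Phi$ is explored, vertices that were already found are no longer available as children, but each remaining vertex becomes more likely to be a child. The two effects balance up to a martingale.

\subsection{The exploration}
For the upper bounds we may assume that $d\geq16$. Condition on the vertices $\phi^i(X_j)$ for $0\leq i\leq r$ and $j\leq m$, suppose that they are all distinct, and let $\Sigma$ be the set that they form. Throughout this subsection probabilities are conditional on this information. The arrows of the vertices outside $\Sigma$ remain independent and uniform.

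Give $\phi^i(X_j)$ height $i$, and put the vertices of $\Sigma$ of height less than $r$ in a queue, ordered by $(j,i)$. At step $i$, remove the first vertex $v_i$ from the queue and reveal the set $\{u\notin\Sigma:\phi(u)=v_i\}$. Let $\xi_i$ be the size of this set. Its elements become children of $v_i$, and if their height is less than $r$ they are appended to the queue, according to a fixed order on $V$. Stop when the queue is empty or $\lfloor d/2\rfloor$ steps have been made, and let $N$ be the number of steps. For $i>N$ let $\xi_i$ be independent Poisson$(1)$ variables.

Let $\mathcal F_i$ be generated by the first $i$ steps and by $\xi_1,\dots,\xi_i$. Put $I_i=\{v_1,\dots,v_{i\wedge N}\}$ and
$$Z_i(u)=\frac{\mathbf 1\{u\notin\Sigma,\ \phi(u)\notin I_i\}}{1-p(u,I_i)}\in[0,2]\, .$$
Given $\mathcal F_i$, the values $\phi(u)$ at the vertices with $Z_i(u)>0$ are independent, and each is uniform among the neighbors of $u$ outside $I_i$. Therefore, on $\{i\leq N\}$ and given $\mathcal F_{i-1}$, the variable $\xi_i$ is a sum of $d$ independent Bernoulli variables with parameters at most $2/d$, and its mean is
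$$\bar q_i=\sum_up(u,v_i)Z_{i-1}(u)\, .$$

\begin{lemma}\label{lem:martingale}
We have $\E N\leq4r^2$ and $\E\sum_{i\leq N}(\bar q_i-1)^2\leq256\,r^4/d^2$.
\end{lemma}
\begin{proof}
For $U\supset\Sigma$, a {\bf $U$-path} is a simple path $(u_0,\dots,u_\ell)$ in $G$, with $0\leq\ell<r$, whose only vertex in $U$ is $u_\ell$. It is {\bf open} if $\phi(u_j)=u_{j+1}$ for all $j<\ell$. There are at most $|U|d^\ell$ such paths of length $\ell$, so the expected number of open $U$-paths is at most $r|U|$. Every $v_i$ is the first vertex of an open $U$-path. Taking $U=\Sigma$ gives $\E N\leq r|\Sigma|\leq4r^2$.

The vertex $v_i$ is not independent of $Z_{i-1}$, so we condition on the path through which it is found. Fix a $\Sigma$-path $\gamma$ with first vertex $v$, and let $\E_\gamma$ denote expectation given that $\gamma$ is open. Put $U=\Sigma\cup\gamma$, so $|U|\leq4r$. The arrows outside $U$ are still independent and uniform, and the previous paragraph gives $\E_\gamma N\leq4r^2$.

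The description of the conditional law given $\mathcal F_i$ also remains valid for the vertices outside $U$. It shows that, for distinct $u,u'\notin U$, both $Z_i(u)$ and $Z_i(u)Z_i(u')$ are martingales started at $1$. Let $\sigma=i-1$ if $v=v_i$ for some $i\leq N$, and let $\sigma=N$ otherwise. This is a bounded stopping time, since $v_i$ is $\mathcal F_{i-1}$-measurable. By optional stopping,
$$\E_\gamma\Big(\sum_{u\notin U}p(u,v)\big(Z_\sigma(u)-1\big)\Big)^2=\sum_{u\notin U}p(u,v)^2\,\E_\gamma\big[Z_\sigma(u)^2-Z_\sigma(u)\big]\leq\frac{16r^2}{d^2}\, ,$$
where we used $Z_\sigma(u)^2-Z_\sigma(u)\leq4p(u,I_\sigma)\leq4N/d$ and $\sum_up(u,v)^2=1/d$.

The sum of $p(u,v)(Z_\sigma(u)-1)$ over $u\in U$ is at most $4r/d$ in absolute value. By regularity $\sum_up(u,v)=1$, so
$$\E_\gamma\Big(\sum_up(u,v)Z_\sigma(u)-1\Big)^2\leq\frac{64r^2}{d^2}\, .$$
Multiply by $\Prob(\gamma\text{ is open})$ and sum over $\gamma$. These probabilities add up to at most $4r^2$, and the lemma follows.
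\end{proof}

Let $\xi=(\xi_i)_{i\geq 1}$, and let $\xi^*$ be a sequence of independent Poisson$(1)$ variables. By the chain rule and convexity, $\mathrm{KL}(\xi\|\xi^*)$ is at most the expected sum of the relative entropies of the conditional laws of $\xi_i$ given $\mathcal F_{i-1}$ with respect to Poisson$(1)$. The terms with $i>N$ vanish. Lemmas \ref{lem:poisson} and \ref{lem:martingale} now give
\begin{equation}\label{eq:KL}
2\dtv(\xi,\xi^*)^2\leq\mathrm{KL}(\xi\|\xi^*)\leq C\,\E\sum_{i\leq N}\Big((\bar q_i-1)^2+\frac1{d^2}\Big)\leq\frac{Cr^4}{d^2}\, .
\end{equation}

\subsection{The upper bounds}\mbox{}

\smallskip
\noindent{\bf Proof of Theorem \ref{thm:main}, upper bound, and of Theorem \ref{thm:quenched}.} Any sequence $a$ of nonnegative integers defines an $m$-tuple $\Psi(a)$ of rooted trees: start from $m$ paths of length $r$ and run the queue until it is empty, giving $a_i$ new children to the $i$th vertex removed. By the spine description, $\Psi(\xi^*)$ consists of $m$ independent copies of $B_\KT(o,r)$.

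Suppose that the event $\mathcal G$ of \eqref{eq:good} occurs. In each ball $B_\Phi(X_j,r)$ all edges point towards a sink of height $r$. So the vertices $\phi^i(X_j)$, $i\leq r$, form the path from the root to the sink, and every other vertex points to its parent. The balls have at most $d/8$ vertices in total. Hence the exploration reveals exactly these balls, and they are isomorphic to $\Psi(\xi)$.

By \eqref{eq:mroots}, \eqref{eq:good} and \eqref{eq:KL}, the isomorphism classes of $(B_\T(X_j,r))_{j\leq m}$ are thus within total variation distance $Cr^2/d$ of $m$ independent copies of $B_\KT(o,r)$. For $m=1$ this is the upper bound of Theorem \ref{thm:main}.

Writing $\pi=\Prob(B_\KT(o,r)\in\mathcal A)$, the cases $m=1,2$ give $|\E(Y/n)^m-\pi^m|\leq Cr^2/d$. Expanding the square proves Theorem \ref{thm:quenched}. \qed

\subsection{The lower bound}\mbox{}

\smallskip
\noindent{\bf Proof of Theorem \ref{thm:main}, lower bound.} The distance in question is nondecreasing in $r$. The root of $\KT$ is a leaf with probability $e^{-1}$, whereas on $K_{d+1}$ Cayley's formula gives
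\begin{equation}\label{eq:leaf}
\Prob(\deg_\T(X)=1)=\Big(1+\frac1d\Big)^{-(d-1)}\geq e^{-1}\Big(1+\frac1d\Big)\, .
\end{equation}
This settles the case $r=1$ and the case of bounded $d$. So we may assume that $d$ is large and $2\leq r\leq\sqrt d$.

We adapt a construction from \cite[Section 7.2]{NP}. A {\bf block} is a copy of $K_{d+1}$ with one edge subdivided by a new vertex. Let $h\in\{2,3\}$ have the parity of $d$, and take any simple connected $h$-regular graph, as large as we wish. To each of its vertices $z$ attach $(d-h)/2$ blocks having $z$ as their subdividing vertex. The resulting graph is simple, connected and $d$-regular, and it has at least $n/(d+2)$ blocks. Every such $z$ has degree at least $d/3$ in every spanning tree.

The restriction of $\T$ to a block $H$ is a UST of $H$. For $1\leq j<r$, the number of simple paths of length $j$ in $H$ starting at $z$ is at least $2\prod_{i=1}^{j-1}(d-i)\geq d^{j-1}$. By Lemma \ref{lem:contract}, such a path, with vertex set $S$, is contained in $\T$ with probability
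$$\frac{\tau(H/S)}{\tau(H)}\geq\frac{2+jd}{2d^j}\,e^{-1}\geq\frac j{2e\,d^{j-1}}\, .$$
Summing over paths, lengths and blocks, we see that with probability at least $cr^2/d$ some $z$ is within $\T$-distance $r-1$ of $X$. In that case $B_\T(X,r)$ has a vertex of degree at least $d/3$.

On the other hand, the expected number of vertices of $\KT$ of height less than $r$ is at most $r^2$. So $B_\KT(o,r)$ has a vertex of degree at least $d/3$ with probability at most $r^2\,\Prob(\mathrm{Poisson}(1)\geq d/3-2)\leq Cr^2/d^2$. This completes the proof. \qed

\section{The UST on graphs with arbitrary degrees}\label{sec:general}

In this section we prove Theorem \ref{thm:general}. Fix $T$, with $k$ vertices, and let constants depend on $k$. The sizes of balls need not be tight now, so we complement Proposition \ref{prop:compare} with an upper bound.

For an edge $e=uv$ put $a(e)=|b_e|^2=1/d_u+1/d_v$. Note that
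\begin{equation}\label{eq:asums}
\sum_{e\ni v}a(e)=1+\lambda(v)\qquad\text{and}\qquad\sum_ea(e)^2\leq2n\eta\, .
\end{equation}
Define $h(v)=g(v)+\sum_{e\ni v}a(e)^2$ for vertices and $h(e)=a(e)+\kappa(e)/a(e)$ for edges. By \eqref{eq:foster} and \eqref{eq:asums},
\begin{equation}\label{eq:hsums}
\sum_vh(v)+\sum_ea(e)h(e)\leq11n\eta\, .
\end{equation}
For a homomorphism $x:T\to G$ let
$$\alpha(x)=\prod_{ij\in E(T)}a(x_ix_j)\prod_{i\in T^\circ}e^{-\lambda(x_i)}\, ,\qquad\e(x)=\sum_{i\in T^\circ}h(x_i)+\sum_{ij\in E(T)}h(x_ix_j)\, .$$
The product of the $a(x_ix_j)$ expands as a sum over the orientations of $T$. Keeping only the orientations towards a vertex of $T_r$ shows that $\beta(x)\leq\alpha(x)$.

If $x$ is injective, then $x(T)$ is an $r$-forest with $m=1$, and we write $\nu(x)=\nu(x(T))$. Otherwise we put $\nu(x)=0$. Then
\begin{equation}\label{eq:sumx}
\Prob\big(B_\T(X,r)\cong T\big)=\frac1{n|\stab_T|}\sum_x\nu(x)\, .
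\end{equation}
We call $x$ {\bf typical} if it is injective and $\e(x)\leq c_1$, where $c_1=c_1(k)\in(0,1)$ is sufficiently small.

\begin{lemma}\label{lem:typical}
If $x$ is typical, then $|\nu(x)-\beta(x)|\leq C\e(x)\alpha(x)$.
\end{lemma}
\begin{proof}
Write $\e=\e(x)$ and $F=x(T)$, and use the notation of Section \ref{sec:oneout}. Thus $\beta(x)=e^{-\lambda(I)}d(S)/\prod_{v\in A}d_v$. By the definition of $\e$,
\begin{equation}\label{eq:small}
g(I)\leq\e\, ,\qquad\sum_{v\in A}\frac1{d_v}\leq\e\, ,\qquad\sum_{v\in I}\sum_{u\sim v}\frac1{d_u^2}\leq\e\, .
\end{equation}
In particular $\sum_uw_u^2\leq k\e\leq1/64$, and $w_s\leq k\e$ for $s\in S$. Also $\sum_uw_u=\lambda(I)$. So \eqref{eq:mu} gives $\mu(F)\geq(1-C\e)\beta(x)$, and Proposition \ref{prop:compare} gives $\nu(x)\geq(1-C\e)\beta(x)$.

For the upper bound we first estimate $\Prob(F\subset\T)$. For edges $e,f$ of $F$, both $|\langle b_e,\hP b_f\rangle|$ and $|\langle b_e,Rb_f\rangle|$ are at most $\e\sqrt{a(e)a(f)}$. Indeed, the restriction of $\hP$ to $A\times A$ has Hilbert--Schmidt norm at most $\e$, and $|\langle b_e,Rb_f\rangle|^2\leq\kappa(e)\kappa(f)$. By the Cauchy--Binet formula, $\det(\langle b_e,b_f\rangle)_{e,f\in F}=d(A)/\prod_{v\in A}d_v$. Dividing the row and the column of each edge $e$ by $\sqrt{a(e)}$, we deduce from \eqref{eq:green} and \eqref{eq:transfer} that
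\begin{equation}\label{eq:present}
\Prob(F\subset\T)\leq\frac{d(A)}{\prod_{v\in A}d_v}+C\e\prod_{e\in F}a(e)\, .
\end{equation}

Given $F\subset\T$, the rest of $\T$ is a UST of $G/A$. It has to avoid the edges $e_1,\dots,e_\ell$ that join $I$ to $V\setminus A$. As in \cite[Section 5]{NP}, we delete these one at a time. Let $u_j$ be the endpoint of $e_j$ outside $A$, and let $d_*$ be the degree of the contracted vertex, so $d_*\geq d(A)-k^2$ and $d_*-\ell\leq d(S)$. By \eqref{eq:NW} and the inequality $1-s-t\leq(1-s)(1-t)$, the conditional probability of avoiding all the $e_j$ is at most
\begin{align*}
\prod_{j=1}^\ell\Big(1-\frac1{d_*-j+1+k}\Big)\Big(1-\frac1{d_{u_j}+k}\Big)&\leq\frac{d_*-\ell+k}{d_*+k}\,e^{-\lambda(I)+2k\e}\\
&\leq(1+C\e)\frac{d(S)}{d(A)}e^{-\lambda(I)}\, ,
\end{align*}
where we used \eqref{eq:small}. Multiplying by \eqref{eq:present} gives $\nu(x)\leq\beta(x)+C\e\alpha(x)$.
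\end{proof}

\begin{lemma}\label{lem:atypical}
Each of the following three sums is at most $Cn\eta$:
$$\sum_x\e(x)\alpha(x)\, ,\qquad\sum_{x\text{ not typical}}\alpha(x)\, ,\qquad\sum_{x\text{ not typical}}\nu(x)\, .$$
\end{lemma}
\begin{proof}
Let $T'$ be a tree on at most $k$ vertices, and let $J$ be a set of its vertices containing all those of degree at least $2$. Give a homomorphism $y:T'\to G$ the weight $\prod_{ij\in E(T')}a(y_iy_j)\prod_{i\in J}e^{-\lambda(y_i)}$. We claim that:
\begin{enumerate}
\item[(i)] the total weight of the $y$ sending a given vertex of $J$ to a given vertex of $G$ is at most $C$;
\item[(ii)] the total weight of the $y$ sending a given edge of $T'$ to a given edge $e$ of $G$ is at most $Ca(e)$.
\end{enumerate}
Both follow by summing over the images of the vertices from the leaves inwards, using \eqref{eq:asums} and $\sup_{t\geq0}(1+t)^ke^{-t}\leq C$. Applied to $T$ and $T^\circ$, together with \eqref{eq:hsums}, they bound the first sum.

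In the second sum, the $x$ with $\e(x)>c_1$ contribute at most $1/c_1$ times the first sum. Now fix $i\neq j$ and consider the $x$ with $x_i=x_j$. Since $G$ has no loops, $i$ and $j$ are not adjacent, so the path between them in $T$ has distinct end edges $e\ni i$ and $f\ni j$. We use
$$2a(x(e))a(x(f))\leq a(x(e))^2+a(x(f))^2\, ,$$
and by symmetry we treat only the first term. Deleting $f$ from $T$ and identifying $j$ with $i$ gives a tree $T'$, and $x$ induces a homomorphism of $T'$. The image of $T^\circ$ in $T'$ contains all vertices of degree at least $2$. By (ii) and \eqref{eq:asums}, the contribution is at most $C\sum_{e'\in E}a(e')^2\leq Cn\eta$.

The third sum is at most $c_1^{-1}\sum_x\nu(x)\min\{1,\e(x)\}$. Say that an injective $x$ occurs if $x(T)$ is the ball of radius $r$ in $\T$ around its root. If $x$ occurs, then all vertices of $x(T^\circ)$ have degree less than $k$ in $\T$. Hence, for every realization of $\T$, a given vertex lies in $x(T^\circ)$ for at most $C$ occurring $x$. Every edge of $T$ touches $T^\circ$, so likewise a given edge of $\T$ lies in $x(T)$ for at most $C$ occurring $x$. Therefore
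$$\sum_x\nu(x)\min\{1,\e(x)\}\leq C\sum_vh(v)+C\sum_e\Prob(e\in\T)\min\{1,h(e)\}\, .$$
Since $\langle b_e,\hP b_e\rangle<0$, equations \eqref{eq:green} and \eqref{eq:transfer} give $\Prob(e\in\T)\leq a(e)+\kappa(e)$. So the last summand is at most $a(e)h(e)+\kappa(e)$, and we conclude by \eqref{eq:foster} and \eqref{eq:hsums}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:general}.} Since $\beta\leq\alpha$, Lemmas \ref{lem:typical} and \ref{lem:atypical} give $\sum_x|\nu(x)-\beta(x)|\leq Cn\eta$. The theorem follows from \eqref{eq:sumx}. \qed

\section{Concluding remarks and open problems}

\subsection{Deterministic roots}
The upper bound of Theorem \ref{thm:main} can fail at an individual vertex, as the vertices $z$ in the proof of the lower bound show. However, for $m=1$ we used the randomness of the root only to bound $\E g(A)$. On a $d$-regular graph, \eqref{eq:green} and \eqref{eq:transfer} give $g(v)=\E\deg_\T(v)-2+4/d$. By \eqref{eq:twopoint}, the same proof therefore shows that for every vertex $x$,
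$$\dtv\big(B_\T(x,r),B_\KT(o,r)\big)\leq\frac{Cr^2}d+C\sum_{j=0}^r(j+1)\sum_vp^j(x,v)\big(\E\deg_\T(v)-2\big)_+\, .$$
So for $r=o(\sqrt d)$, the only obstruction at a given root is an excess of expected degree nearby.

\subsection{Determinantal processes}
Nachmias and Peled \cite{NPeled} identified the local limit of a class of determinantal processes that includes both the UST of regular graphs and determinantal hypertrees. Our proof uses graphs in an essential way in \eqref{eq:mu} and in Lemma \ref{lem:contract}.

\medskip
\noindent{\bf Question.} What are the optimal rate and range of the local limit theorem of \cite{NPeled}?

\begin{thebibliography}{99}\footnotesize

\bibitem{Alon} N. Alon. The number of spanning trees in regular graphs. \emph{Random Structures Algorithms}, 1:175--181, 1990.

\bibitem{BS} I. Benjamini and O. Schramm. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.}, 6, no. 23, 2001.

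\bibitem{Gri} G. R. Grimmett. Random labelled trees and their branching networks. \emph{J. Austral. Math. Soc. Ser. A}, 30:229--237, 1980.

\bibitem{HNT} J. Hladk\'y, A. Nachmias and T. Tran. The local limit of the uniform spanning tree on dense graphs. \emph{J. Stat. Phys.}, 173:502--545, 2018.

\bibitem{Ker} G. Kersting. On the height profile of a conditioned Galton--Watson tree. arXiv:1101.3656.

\bibitem{Kos} A. V. Kostochka. The number of spanning trees in graphs with a given degree sequence. \emph{Random Structures Algorithms}, 6:269--274, 1995.

\bibitem{Kusz} \'A. K\'usz. The local limit of weighted spanning trees on balanced networks. arXiv:2512.25001.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.}, 23:1125--1138, 1995.

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

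\bibitem{MP} A. M\'esz\'aros and Y. Peled. Product approximations for uniform spanning trees and determinantal processes. arXiv:2610.11554.

\bibitem{NPeled} A. Nachmias and Y. Peled. Local limits of determinantal processes. arXiv:2510.19563.

\bibitem{NP} A. Nachmias and Y. Peres. The local limit of uniform spanning trees. \emph{Probab. Theory Related Fields}, 182:1133--1161, 2022. arXiv:2011.08833.

\bibitem{Stu} B. Stufler. Local limits of large Galton--Watson trees rerooted at a random vertex. arXiv:1611.01048.

\bibitem{ZH} V. Zacharovas and H.-K. Hwang. A Charlier--Parseval approach to Poisson approximation and its applications. arXiv:0810.4756.

\end{thebibliography}

\end{document}
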